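\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pd}[2]{[\![#1,#2]\!]}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Beating Effects in Time-Dependent Quantum Wells Shared by Attractive and Repulsive Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum wells that are induced both by an attractive and by a repulsive multi-component Bose-Einstein condensate. For static wells, this correspondence is known to explain beating solitons. We let the well depend on time and find all pairs of solutions that share a well, for any numbers of components: they are the orbits of a finite-dimensional integrable top. An attractive solution with finite atom number has such a repulsive twin if and only if it is a multi-soliton, and we give all its twins explicitly. A one-component attractive solution has a twin if and only if it is finite-gap. The least number of repulsive components is then its genus, and the least density is given by its branch points. In particular, an $n$-soliton with atom number $\cN$ needs exactly $2n-1$ repulsive components and density $\cN^2/4$. The fundamental rogue wave of order $n$ needs $2n$ components and density $(2n+1)^2$.
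\end{abstract}
\maketitle

\section{Introduction}

Condensates with several components support a large family of vector solitons \cite{KF}. When all interaction strengths are equal \cite{Manakov}, a unitary mixing of the components turns stationary solitons into beating ones \cite{Park,Yan}. Zhao \cite{Zhao} interpreted these as superpositions of eigen-states in the quantum well induced by the total density. He showed, for two and three components, that attractive and repulsive condensates induce the same $\sech^2$ wells, so that their beating periods agree. The correspondence was extended to $\sech^2$ wells with any number of levels in Ref.~\cite{ZYY}, and more general multi-valley dark solitons were found in Ref.~\cite{Qin}. Recently, Guo, Luo and Wei classified the localized stationary states of the attractive system for any number of components \cite{GLW}.

In all these works the well is static. In breathers, soliton collisions and rogue waves, however, the total density itself changes in time. Solvable time-dependent wells with various self-consistency conditions were constructed in Refs.~\cite{NW,DMKM}. Repulsive mixtures are also known to support dark rogue waves \cite{Baronio}, and to imitate attractive dynamics approximately \cite{RR}. These constructions leave two questions. Which attractive solutions share their well exactly with a repulsive solution? And how many components and how much density does the repulsive condensate need? We know of no earlier answer to either question.

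In this paper, we classify all pairs that share a well, without assuming stationarity, decay or any ansatz (Theorem 1). For attractive solutions with finite atom number, we prove that the correspondence holds exactly for multi-solitons, and we list all the repulsive solutions involved (Theorem 2). For one attractive component, we determine the exact range of component numbers and densities (Theorem 3). The existence part of Theorem 2 is close to the construction of Dubrovin, Malanyuk, Krichever and Makhankov \cite{DMKM}. The new points are the converse statements, the completeness of the lists and the optimal values.

\section{The beating effects in a shared quantum well}

The dimensionless model for a column vector $\psi$ of condensate fields is
\begin{equation}\label{nls}
i\psi_t+\tfrac12\psi_{xx}+\sigma|\psi|^2\psi=0,\qquad |\psi|^2=\psi^\dagger\psi .
\end{equation}
We write $q\in\mathbb C^N$ for an attractive solution ($\sigma=1$) and $\Phi\in\mathbb C^M$ for a repulsive one ($\sigma=-1$). A function is called \emph{regular} if it is smooth and it and each of its derivatives are bounded on every strip $|t|\le T$. All solutions of Eq.~(\ref{nls}) are assumed regular. We call $q$ and $\Phi$ \emph{twins of density} $\rho$ if
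\begin{equation}
|q(x,t)|^2+|\Phi(x,t)|^2=\rho
\end{equation}
for a constant $\rho>0$. The two induced wells then differ by a constant, and all components of $q$ and $e^{i\rho t}\Phi$ solve the same linear equation
\begin{equation}\label{lin}
\cH f:=if_t+\tfrac12f_{xx}+Vf=0,\qquad V=|q|^2 .
\end{equation}

The simplest twins are $q=e^{it/2}\sech x$ and $\Phi=e^{-it}\tanh x$. The attractive and repulsive solitons of Ref.~\cite{Zhao} are also twins, with $V$ independent of time. For an example in which $V$ beats, take the Satsuma-Yajima breather \cite{SY},
\begin{equation}
q=4e^{it/2}\frac{\cosh3x+3e^{4it}\cosh x}{\cosh4x+4\cosh2x+3\cos4t},\qquad q(x,0)=2\sech x .
\end{equation}
We show in Sec.~IV that it has the three-component twin with initial values
\begin{equation}\label{SYtwin}
\Phi_\pm=e^{\pm i\sqrt3x}\big(\sqrt6\sech^2x\pm2\sqrt2\,i\tanh x\big),\qquad \Phi_0=2\sqrt3\sech x\tanh x .
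\end{equation}
The total repulsive density is $16-|q|^2$ at all times. It beats with period $\pi/2$ and vanishes at $x=0$, $t=\pi/4$. No twin of this breather has fewer components or lower density.

For the general case we need two uniqueness facts, which are proved in the Appendix.

\begin{lemma}
Consider smooth functions which, with each of their derivatives, grow at most polynomially in $x$ on every strip $|t|\le T$.

(a) If such a vector function solves $if_t+\frac12f_{xx}+af+b\bar f=0$, with regular matrices $a,b$, and vanishes at one time, then $f\equiv0$. In particular, a regular solution of Eq.~(\ref{nls}) is determined by its initial value.

(b) If finitely many such solutions of Eq.~(\ref{lin}) are linearly independent, then their Wronskian in $x$ is not identically zero.
\end{lemma}

Let $S$ be a constant Hermitian $d\times d$ matrix. For a vector $e\in\mathbb C^d$ and an anti-Hermitian matrix $\Omega$, put $P=ee^\dagger$, $\rho=|e|^2$ and $V=e^\dagger Se$. Consider the ordinary differential equations
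\begin{align}
e_x&=\Omega e, & \Omega_x&=[S,P],\label{topx}\\
e_t&=\tfrac i2(\Omega^2+\rho S+V)e, & \Omega_t&=\tfrac i2[S,\Omega P+P\Omega].\label{topt}
\end{align}
Equation (\ref{topx}) implies $(\lambda^2S+\lambda\Omega+P)_x=[\lambda S+\Omega,\lambda^2S+\lambda\Omega+P]$. This is the Lax form of the Lagrange top \cite{RvM}, here with $d\times d$ matrices.

\begin{theorem}
Let $C$ and $D$ be constant matrices of sizes $N\times d$ and $M\times d$ with $C^\dagger C+D^\dagger D=1$, and let $S=C^\dagger C$. For any initial values with $e(0,0)\neq0$, Eqs.~(\ref{topx}) and (\ref{topt}) have a unique global solution. It is bounded and real-analytic, and
\begin{equation}\label{pair}
q=Ce,\qquad \Phi=e^{-i\rho t}De
\end{equation}
are twins. Conversely, every pair of twins has this form, with $d\le N+M$.
\end{theorem}

\emph{Proof.} \emph{(i) The top gives twins.} In this step, subscripts denote derivatives along the two vector fields. Write $e_t=\Lambda e$. Both $\Omega$ and $\Lambda$ are anti-Hermitian, so $\rho$ is conserved. Equation (\ref{topx}) gives
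\begin{equation}\label{exx}
V_x=e^\dagger[S,\Omega]e,\qquad e_{xx}=(\Omega^2+\rho S-V)e,\qquad \Omega P+P\Omega=e_xe^\dagger-ee_x^\dagger .
\end{equation}
Hence the equation for $e_t$ is $\cH e=0$. The two flows commute. Indeed, $\Omega_{xt}$ and $\Omega_{tx}$ both equal $\frac i2[S,e_{xx}e^\dagger-ee_{xx}^\dagger]$, and
\[
(\Omega_t-\Lambda_x+[\Omega,\Lambda])e=\tfrac i2\big([S,\Omega]P+P[S,\Omega]-V_x-\rho[S,\Omega]\big)e=0 .
\]
Moreover $(\tr\Omega^2)_x=-2V_x$ and $(\tr\Omega^2)_t=-ie^\dagger[S,\Omega^2]e=-2V_t$. So $\tr\Omega^2+2V$ is conserved, and the orbits are bounded. The vector fields are polynomial, so the solution is global, analytic and regular. Finally $|Ce|^2=V$ and $|De|^2=\rho-V$, and $\cH e=0$ shows that (\ref{pair}) are twins.

\emph{(ii) Two commuting operators.} Now let $q,\Phi$ be twins. Expand the vector $(q,e^{i\rho t}\Phi)$ in an orthonormal basis of the span of its values, and call the coefficient vector $e$. Then (\ref{pair}) holds with $C^\dagger C+D^\dagger D=1$. Also $\cH e=0$, $|e|^2=\rho$, $V=e^\dagger Se$, and the components of $e$ are linearly independent functions.

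We use formal pseudo-differential operators in $\partial=\partial_x$ \cite{Dickey}, as in the theory of constrained KP flows \cite{KSS,Krichever}. For vector functions $f,g$ put
\[
\pd fg=\sum_jf_j\,\partial^{-1}\bar g_j=\sum_{n\ge0}(-1)^n\big((\partial_x^ng)^\dagger f\big)\,\partial^{-1-n}.
\]
The Leibniz rule gives
\begin{align}
[\cH,\pd fg]&=(g^\dagger f)_x&&\text{if }\cH f=\cH g=0,\label{rule1}\\
\pd fg\,\pd h{\tilde h}&=\pd{If}{\tilde h}-\pd f{I^\dagger\tilde h}&&\text{if }I_x=hg^\dagger .\label{rule2}
\end{align}
Define
\[
L=\partial+\pd qq=\partial+\pd{Se}e,\qquad K=\pd ee .
\]
Since $[\cH,\partial]=-V_x$ and $|e|^2$ is constant, Eq.~(\ref{rule1}) shows that both $L$ and $K$ commute with $\cH$.

Suppose that an operator $a\partial^j+b\partial^{j-1}+\cdots$ with regular coefficients commutes with $\cH$. The two highest terms of the commutator give $a_x=0$ and $ia_t+b_x=0$. Since $b$ is bounded in $x$, $a$ is a constant. We can therefore subtract $aL^j$ and repeat. Applied to $K$, this gives
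\begin{equation}\label{KL}
K=\sum_{n\ge1}c_nL^{-n}
\end{equation}
with constant $c_n$. In particular $[L,K]=0$.

\emph{(iii) The commutator.} Since $\cH e=0$, there is a Hermitian matrix function $J$ with $J_x=P$ and $J_t=\frac i2(e_xe^\dagger-ee_x^\dagger)$. Put $F=e_x-[S,J]e$. By Eq.~(\ref{rule2}),
\begin{equation}\label{comm}
0=[L,K]=\pd Fe+\pd eF .
\end{equation}
The vector $F$ also solves Eq.~(\ref{lin}). Indeed $\cH e_x=-V_xe$, while $iJ_t+\frac12J_{xx}=ee_x^\dagger$ gives
\[
\cH([S,J]e)=[S,ee_x^\dagger]e+[S,P]e_x=(|e|^2)_xSe-V_xe=-V_xe .
\]
Extend the components of $e$ to a basis $f=(e,\tilde f)$ of the span of the components of $e$ and $F$. Write $F=\alpha e+\beta\tilde f$ with constant matrices $\alpha,\beta$. Then Eq.~(\ref{comm}) reads
\[
\pd{\Gamma f}f=0,\qquad \Gamma=\begin{pmatrix}\alpha+\alpha^\dagger&\beta\\ \beta^\dagger&0\end{pmatrix}.
\]
Thus $(\partial_x^nf)^\dagger\Gamma f=0$ for all $n$. By Lemma 1(b), the Wronskian of $f$ is nonzero on some open set. There $\Gamma f=0$, and differentiating this in $x$ gives $\Gamma=0$. Hence $F=\alpha e$ with $\alpha$ anti-Hermitian. The matrix $\Omega=\alpha+[S,J]$ therefore satisfies Eq.~(\ref{topx}). Equation (\ref{topt}) follows from Eq.~(\ref{exx}), $\cH e=0$ and the definition of $J$. $\square$

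\section{The beating effects of multi-component solitons}

We next consider attractive solutions with finite atom number $\cN=\int|q(x,0)|^2dx$. Multi-solitons are conveniently written in matrix form, as in Ref.~\cite{ADM}. Let $A$ be an $n\times n$ matrix whose eigenvalues have positive real parts, and let $B$ be an $n\times N$ matrix with
\begin{equation}\label{AB}
A+A^\dagger=BB^\dagger .
\end{equation}
Let $c$ be a cyclic vector for $A$. The $n$-\emph{soliton} with these data is
\begin{equation}\label{sol}
q=B^\dagger\varphi,\qquad \varphi=G^{-1}\zeta,\qquad \zeta=e^{-xA+itA^2/2}c,\qquad G=1+\int_x^\infty\zeta\zeta^\dagger dx' .
\end{equation}
The eigenvalues of $A$ fix the amplitudes and velocities, and Jordan blocks give multi-pole solitons. For real $k$ we also define
\begin{equation}\label{wk}
R_k=(A^\dagger-ik)^{-1},\qquad w_k=e^{i(kx-k^2t/2)}\big(1-\zeta^\dagger R_k\varphi\big).
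\end{equation}
The components of $\varphi$ will be the bright states of the well, and the $w_k$ its dark states.

\begin{theorem}
Let $q\not\equiv0$ be an $N$-component attractive solution with finite atom number $\cN$.

(a) It has a twin if and only if it is a multi-soliton (\ref{sol}).

(b) The twins of the multi-soliton (\ref{sol}) are exactly the functions
\begin{equation}\label{twin}
\Phi=e^{-i\rho t}\,U\big(\sqrt{\rho_1}\,w_{k_1},\dots,\sqrt{\rho_m}\,w_{k_m},\,X^{1/2}\varphi\big)^T,\qquad \rho=\sum_l\rho_l .
\end{equation}
Here $k_1,\dots,k_m$ are distinct real numbers and $\rho_l>0$, subject to
\begin{equation}\label{X}
X:=\sum_{l=1}^m\rho_lR_{k_l}^\dagger BB^\dagger R_{k_l}-BB^\dagger\ge0,
\end{equation}
and $U$ is a constant isometry from $\mathbb C^m\oplus{\rm ran}\,X$ into $\mathbb C^M$.

(c) Let $\cN_1$ be the largest eigenvalue of $\int qq^\dagger dx$. Every twin of the multi-soliton has $\rho\ge\cN_1^2/4$. There is a twin with $\rho\le\cN_1\cN/4$ and at most $2n-1$ components.

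(d) For $N=1$, the least density is $\cN^2/4$ and the least number of components is $2n-1$. One twin attains both.
\end{theorem}

\emph{Proof.} \emph{(i) The states of the well.} Put $Y=G^{-1}$. Then $0<Y\le1$, $Y_x=\varphi\varphi^\dagger$ and $Y(+\infty)=1$. Since $c$ is cyclic, $Y(-\infty)=0$. So the components of $\varphi$ are orthonormal, and $\int qq^\dagger dx=B^\dagger B$. Integrating $(\zeta\zeta^\dagger)_x$ and using Eq.~(\ref{AB}) gives
\begin{equation}\label{lyap}
AG+GA^\dagger=BB^\dagger+\zeta\zeta^\dagger .
\end{equation}
It follows that
\begin{equation}\label{ric}
\varphi\varphi^\dagger=A^\dagger Y+YA-YBB^\dagger Y,\qquad \varphi_x=A^\dagger\varphi-YBq .
\end{equation}
Hence $\varphi$ and all its $x$-derivatives are bounded. Let $\omega=\zeta^\dagger\varphi=-(\ln\det G)_x$. By Eq.~(\ref{lyap}), $\omega=\tr(A+A^\dagger)-\tr(B^\dagger YB)$, so $\omega_x=-|q|^2$.

Put $\cH_0=i\partial_t+\frac12\partial_x^2$, $E=e^{i(kx-k^2t/2)}$ and $r=E\zeta^\dagger R_k$, so that $w_k=E-r\varphi$. Direct differentiation gives
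\[
\cH_0\zeta=0,\quad G_x=-\zeta\zeta^\dagger,\quad \cH_0G=-\zeta\zeta_x^\dagger,\quad r_x=-E\zeta^\dagger,\quad \cH_0r=-E\zeta_x^\dagger .
\]
Applying $\cH_0$ to $G\varphi=\zeta$ yields $\cH_0\varphi=\omega_x\varphi$, that is, $\cH\varphi=0$. Then $\cH w_k=E(V+\omega_x)=0$. In particular $q$ is a regular attractive solution.

Consider the Zakharov-Shabat system for a vector $v\in\mathbb C^{N+1}$ and an $(N+1)\times N$ matrix $y$,
\begin{equation}\label{ZS}
v_x=ikv-yq,\qquad y_x=vq^\dagger .
\end{equation}
For real $k$ its coefficient matrix is anti-Hermitian. We call a solution a \emph{frame} if the square matrix $(v,y)$ is unitary. By Eq.~(\ref{ric}),
\begin{equation}\label{frame}
v=\begin{pmatrix}w_k\\ B^\dagger R_k\varphi\end{pmatrix},\qquad y=\begin{pmatrix}-rYB\\ B^\dagger R_kYB-1\end{pmatrix}
\end{equation}
solves Eq.~(\ref{ZS}). As $x\to+\infty$, $(v,y)$ approaches ${\rm diag}(E,-\Theta_k)$, where $\Theta_k=1-B^\dagger R_kB$. This matrix is unitary, because Eq.~(\ref{AB}) gives $R_k+R_k^\dagger=R_k^\dagger BB^\dagger R_k$. So (\ref{frame}) is a frame, $w_k$ is regular, and
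\[
|w_k|^2=1-|B^\dagger R_k\varphi|^2 .
\]
Therefore (\ref{twin}) has $|\Phi|^2=\rho-|q|^2$ and is a twin.

\emph{(ii) A kernel identity.} Let $q$ have finite atom number and any twin $\Phi$. Take $e,\Omega$ from Theorem 1 and fix $t=0$. Since $q\in L^2$ and $q_x$ is bounded, $q\to0$ as $x\to\pm\infty$.

Choose $x_j\to+\infty$ along which $(e,\Omega)$ converges. The translates by $x_j$ then converge locally, with all derivatives, to an orbit of Eq.~(\ref{topx}) on which $Se\equiv0$. On this orbit $\Omega$ is constant. So $e=\sum_le^{ik_lx}e_l$, with distinct real $k_l$ and nonzero orthogonal vectors $e_l$. Put $\rho_l=|e_l|^2$. In the limit, Eq.~(\ref{KL}) becomes $\sum_l\rho_l(\partial-ik_l)^{-1}=\sum_nc_n\partial^{-n}$. This determines the constants $c_n$, and hence
\[
K=\sum_l\rho_l(L-ik_l)^{-1}.
\]
For any frame we have $|v|=1$ and $y^\dagger v=0$. Equation (\ref{rule2}) with $I=y$ then gives
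\[
(L-ik)\pd vv=1+\pd{v_x-ikv+yq}v=1 .
\]
Thus $\pd ee=\sum_l\rho_l\pd{v_l}{v_l}$, where $(v_l,y_l)$ is any frame at $k_l$. This says that the two sides of
\begin{equation}\label{kernel}
e(x')^\dagger e(x)=\sum_l\rho_l\,v_l(x')^\dagger v_l(x)
\end{equation}
have the same Taylor series in $x'$ at $x'=x$. All these functions are analytic, so Eq.~(\ref{kernel}) holds for all $x,x'$.

\emph{(iii) Proof of (a).} By Eq.~(\ref{kernel}), the components of $e$ and those of the $v_l$ span the same finite-dimensional space $\mathcal E$ of functions of $x$. It contains the components $q_a$. By Eq.~(\ref{ZS}), for $f\in\mathcal E$ the primitives of $\bar q_af$ are bounded, and
\begin{equation}\label{inv}
f_x+\sum_aq_a\int^x\bar q_af\,dx'\in\mathcal E
\end{equation}
for any choice of these primitives. In particular $e_x=\Lambda_0e+\varepsilon$, with a constant matrix $\Lambda_0$ and $\varepsilon\in L^2$.

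Let $\mathcal E_0=\mathcal E\cap L^2$, and let $f=b^\dagger e\in\mathcal E_0$. By variation of constants, $e(x+s)-e^{s\Lambda_0}e(x)$ is in $L^2$ for each $s$. So $b^\dagger e^{s\Lambda_0}e\in\mathcal E_0$. Differentiating in $s$ gives $b^\dagger\Lambda_0e\in\mathcal E_0$, and hence $f_x\in L^2$. Thus $\mathcal E_0\subset H^1$, and $\mathcal E_0$ is invariant under the map (\ref{inv}).

Let $\varphi$ be the column formed by an orthonormal basis of $\mathcal E_0$. Write $q=B^\dagger\varphi$ and $Y=\int_{-\infty}^x\varphi\varphi^\dagger dx'$. The invariance means that the second equation of (\ref{ric}) holds for some constant matrix $A$. The two sides of the first equation then have equal derivatives and vanish at $-\infty$, so it holds too. Its limit at $+\infty$ is Eq.~(\ref{AB}).

By analyticity $Y>0$. Put $G=Y^{-1}$ and $\zeta=G\varphi$. Then $G_x=-\zeta\zeta^\dagger$, $G(+\infty)=1$, and Eq.~(\ref{ric}) gives $\zeta_x=-A\zeta$. If $b^\dagger\zeta\equiv0$, then $b^\dagger G\equiv b^\dagger$, so $b^\dagger\varphi\equiv0$ and $b=0$. Hence $c=\zeta(0)$ is cyclic. Since $\zeta\in L^2(0,\infty)$, the eigenvalues of $A$ have positive real parts. So $q$ equals a multi-soliton at $t=0$, and by Lemma 1(a) at all times. Conversely, step (v) shows that Eq.~(\ref{X}) can always be satisfied.

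\emph{(iv) Proof of (b).} Insert the frames (\ref{frame}) in Eq.~(\ref{kernel}) and subtract $q(x')^\dagger q(x)$. At $t=0$ this gives
\[
\Phi(x')^\dagger\Phi(x)=\sum_l\rho_l\,\overline{w_{k_l}(x')}\,w_{k_l}(x)+\varphi(x')^\dagger X\varphi(x).
\]
The $w_{k_l}$ are asymptotic to distinct plane waves at $+\infty$, so they and the components of $\varphi$ are linearly independent. The left side is a positive semidefinite kernel, and therefore $X\ge0$. Two vector functions with the same kernel differ by a constant isometry. This gives Eq.~(\ref{twin}) at $t=0$, and Lemma 1(a) extends it to all $t$.

\emph{(v) Proof of (c).} Condition (\ref{X}) means
\begin{equation}\label{lmi}
|B^\dagger z|^2\le\sum_l\rho_l|B^\dagger R_{k_l}z|^2\qquad\text{for all }z\in\mathbb C^n .
\end{equation}
Take $z=Bb/2$, where $b$ is a unit eigenvector of $B^\dagger B$ for $\cN_1$. Then $B^\dagger R_kz=(1-\Theta_k)b/2$ has norm at most one. Hence $\rho\ge\cN_1^2/4$.

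For the upper bound, we adapt Clark's spectral decomposition \cite{Clark}. Write $A=\frac12BB^\dagger+iH$ with $H$ Hermitian. Let $-k_1,\dots,-k_m$ be the distinct eigenvalues of $H$, with spectral projections $\Pi_l$. Then $(A+ik_l)\Pi_l=\frac12BB^\dagger\Pi_l$, that is, $\Pi_l=\frac12\Pi_lBB^\dagger R_{k_l}$. Summing over $l$ gives
\[
B^\dagger=\tfrac12\sum_lT_lB^\dagger R_{k_l},\qquad T_l=B^\dagger\Pi_lB\ge0,\qquad \sum_lT_l=B^\dagger B,
\]
and each $T_l$ is nonzero. By the Cauchy-Schwarz inequality, $|\sum_lT_lf_l|^2\le\cN_1\sum_lf_l^\dagger T_lf_l$ for any vectors $f_l$. So Eq.~(\ref{lmi}) holds with $\rho_l=\cN_1\|T_l\|/4$, and then $\rho\le\cN_1\cN/4$. If $X$ is invertible, decrease all $\rho_l$ by a common factor until it becomes singular. The number of components needed is then $m+\rank X\le2n-1$.

\emph{(vi) Proof of (d).} For $N=1$ we have $\cN_1=\cN$, so only the bound $M\ge2n-1$ remains. The vector $B$ is cyclic for $A$. Otherwise some left eigenvector of $A$ would annihilate $B$, and by Eq.~(\ref{AB}) its eigenvalue would be imaginary.

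Condition (\ref{X}) puts $B$ in the span of the vectors $(A+ik_l)^{-1}B$. Clearing denominators, we find a monic polynomial of degree $m$ in $A$ that annihilates $B$. So $m\ge n$. By cyclicity, any $n$ of these vectors are independent. Hence $X+BB^\dagger>0$ and $\rank X\ge n-1$. Therefore $M\ge m+\rank X\ge2n-1$. $\square$

The static correspondence is the case $A={\rm diag}(\kappa_j)$, $B={\rm diag}(\sqrt{2\kappa_j})$ with distinct $\kappa_j>0$. For $m=1$ and $k_1=0$ we get $X={\rm diag}\big(2(\rho-\kappa_j^2)/\kappa_j\big)$. So a twin exists when $\rho\ge\max\kappa_j^2=\cN_1^2/4$, and the lower bound in (c) is attained. The well $-3f\sech^2(\sqrt f x)$ has $\kappa_j=2\sqrt f,\sqrt f$. With $\rho=a^2+3f$, Eq.~(\ref{twin}) gives the three-component beating solitons of Ref.~\cite{Zhao}, where $U$ is the mixing matrix.

The upper bound in (c) cannot be lowered by a constant factor. Take $A={\rm diag}(\kappa+i\nu_j)$ and $B=\sqrt{2\kappa}\,1$. Then Eq.~(\ref{X}) reads $\sum_l\rho_l/[\kappa^2+(k_l+\nu_j)^2]\ge1$ for each $j$. Summing over $j$ shows that the least density tends to $n\kappa^2=\cN_1\cN/4$ as the $\nu_j$ move apart.

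The rule for the beating frequencies also extends. Let $A=T\kappa T^{-1}$, with $\kappa={\rm diag}(\kappa_j)$ real, and put $W=e^{it\kappa^2/2}$ and $\zeta_0=e^{-x\kappa}T^{-1}c$. Then
\[
\varphi=(T^\dagger)^{-1}W\tilde G^{-1}\zeta_0,\qquad \tilde G=W^\dagger(T^\dagger T)^{-1}W+\int_x^\infty\zeta_0\zeta_0^\dagger dx',\qquad V=(\ln\det\tilde G)_{xx}.
\]
Both total densities therefore depend on time only through the phases $(\kappa_i^2-\kappa_j^2)t/2$. By Eqs.~(\ref{wk}) and (\ref{twin}), the component densities depend on time only through differences of the numbers $-\kappa_j^2/2$ and $k_l^2/2$. \emph{These quasi-energies replace the energy eigenvalues when the well itself beats.}

\section{The beating effects of one-component breathers and rogue waves}

For $N=1$ we can drop the assumption of finite atom number. Let $q\not\equiv0$, fix $t=0$, and put
\[
\mathcal U=i\big(\tfrac k2\sigma_3+Q\big),\qquad Q=\begin{pmatrix}0&iq\\-i\bar q&0\end{pmatrix},\qquad \sigma_3={\rm diag}(1,-1).
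\]
As usual, $q$ is called \emph{finite-gap} if
\begin{equation}\label{lax}
\mathcal L_x=[\mathcal U,\mathcal L]
\end{equation}
has a nonzero solution that is a polynomial in $k$ with traceless Hermitian coefficients. Singular spectral curves are allowed. We write the least degree of such a solution as $g+1$ and call $g$ the \emph{genus}.

Comparing the three highest powers of $k$ in Eq.~(\ref{lax}) shows that a solution of degree $j$ has $j\ge1$. It also shows that, up to a real constant factor, the solution begins with $k^j\sigma_3/2+k^{j-1}(Q+{\rm const}\,\sigma_3)$. Let $\mathcal L$ be the solution of least degree with this normalization. By division with remainder, every other polynomial solution is $\mathcal L$ times a real polynomial in $k$.

The matrix $\mathcal L^2$ is scalar and independent of $x$. It has no real zero, because $\mathcal L$ would vanish there and we could lower its degree. So, with $\bar p(k)=\overline{p(\bar k)}$,
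\begin{equation}
4\mathcal L^2=p(k)\bar p(k),\qquad p(k)=\prod_{j=0}^g(k-E_j),\qquad {\rm Im}\,E_j>0,\qquad \eta:=\sum_{j=0}^g{\rm Im}\,E_j .
\end{equation}
The $E_j$ are the branch points of the spectral curve, counted with multiplicity. The case $g=0$ is a plane wave, which has the twin $\Phi=0$.

\begin{theorem}
A one-component attractive solution $q\not\equiv0$ has a twin if and only if it is finite-gap. If its genus is $g\ge1$, it has a twin with $M$ components and density $\rho$ if and only if
\[
M\ge g\qquad\text{and}\qquad\rho\ge\eta^2/4 .
\]
\end{theorem}

\emph{Proof.} \emph{(i) Reduction of the top.} Let $S={\rm diag}(1,0,\dots,0)$ and $e=(q,u_1,\dots,u_r)^T$. The two diagonal blocks of $\Omega$ are constant, and we can diagonalize the lower one. Equation (\ref{topx}) becomes
\begin{equation}\label{red}
q_x=ihq+\sum_l\bar y_lu_l,\qquad u_{l,x}=ik_lu_l-qy_l,\qquad y_{l,x}=\bar qu_l ,
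\end{equation}
with real constants $h$ and $k_l$. This is a squared eigenfunction constraint of the type studied in Ref.~\cite{Cao}.

Let $Z_l$ be the traceless part of $(u_l,y_l)^T(\bar u_l,\bar y_l)$, and put
\begin{equation}\label{M}
\mathcal M=\frac{k-h}2\sigma_3+Q+\sum_l\frac{Z_l}{k-k_l}.
\end{equation}
The last two equations of (\ref{red}) give $Z_{l,x}=[\mathcal U(k_l),Z_l]$. The equation $\mathcal M_x=[\mathcal U,\mathcal M]$ then reduces to $Q_x=-\frac{ih}2[Q,\sigma_3]+\frac i2\sum_l[\sigma_3,Z_l]$. This is the first equation of (\ref{red}).

\emph{(ii) The density.} Suppose that the $k_l$ are distinct, and let $\Delta=\prod_l(k-k_l)$. Write $4\Delta^2\mathcal M^2=\tilde p\,\bar{\tilde p}$, where $\tilde p$ is monic with zeros in the closed upper half-plane. Let $\tilde\eta$ be the sum of their imaginary parts. Then
\[
\frac{\tilde p}\Delta=k-\tilde h-i\tilde\eta+\sum_l\frac{a_l}{k-k_l},
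\]
with real $\tilde h$. We compare $4\mathcal M^2$ with $\tilde p\,\bar{\tilde p}/\Delta^2$. The double poles show that $Z_l$ has eigenvalues $\pm|a_l|/2$. The terms of order $k$ and $1$ at infinity give $\tilde h=h$ and
\[
|q|^2+\sum_l(Z_l)_{11}=\frac{\tilde\eta^2}4+\frac12\sum_l{\rm Re}\,a_l .
\]
Since $|u_l|^2=(Z_l)_{11}+|a_l|/2$, we obtain
\begin{equation}\label{dens}
|q|^2+\sum_l|u_l|^2=\frac{\tilde\eta^2}4+\frac12\sum_l\big(|a_l|+{\rm Re}\,a_l\big).
\end{equation}
If some $k_l$ coincide, we merge the corresponding poles of $\mathcal M$. By the triangle inequality for $\|\sum Z_l\|$, Eq.~(\ref{dens}) then holds with $\ge$ in place of equality.

\emph{(iii) Necessity.} Let $q$ have a twin. In Theorem 1 we may choose the basis so that $C=(\sqrt s,0,\dots,0)$, with $0<s\le1$. The substitution $(e,S)\to(\sqrt s\,e,S/s)$ preserves Eq.~(\ref{topx}). It gives a solution of Eq.~(\ref{red}) with $r\le M$ and $|q|^2+\sum_l|u_l|^2=s\rho$.

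Then $\Delta\mathcal M$ is a polynomial solution of Eq.~(\ref{lax}) of degree at most $M+1$. So $q$ is finite-gap and $g\le M$. This solution is a polynomial multiple of $\mathcal L$, so $\tilde\eta\ge\eta$. Equation (\ref{dens}) gives $\rho\ge s\rho\ge\eta^2/4$.

\emph{(iv) Sufficiency.} Choose any $g$ distinct real numbers $k_l$. The matrix $\mathcal M=\mathcal L/\Delta$ has the form (\ref{M}), and its residues satisfy $Z_{l,x}=[\mathcal U(k_l),Z_l]$. Every traceless Hermitian $2\times2$ matrix is the traceless part of a matrix $(u,y)^T(\bar u,\bar y)$. Choose $(u_l,y_l)$ in this way at $x=0$, and continue them by the last two equations of (\ref{red}). They then represent $Z_l$ for all $x$, so by step (i) all of Eq.~(\ref{red}) holds. Theorem 1 and Lemma 1(a) give a twin of $q$ with $\Phi(x,0)=(u_1,\dots,u_g)^T$. Its density is (\ref{dens}), with $\tilde p=p$.

To reach the threshold, take $\Delta=(\bar p-p)/(2i\eta)$, which is a real monic polynomial of degree $g$. The Hermite-Biehler argument applies. The function $b=p/\bar p$ satisfies $|b|<1$ in the upper half-plane, so
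\[
\frac p\Delta+i\eta=i\eta\,\frac{1+b}{1-b}
\]
is a real rational function with positive imaginary part there. Its poles are therefore real and simple, with negative residues. Since $p$ and $\Delta$ have no common zero, $\Delta$ has $g$ distinct real zeros $k_l$, and all $a_l<0$. Equation (\ref{dens}) gives $\rho=\eta^2/4$.

Now move the largest $k_l$ to $+\infty$. Then $a_l\sim k_l^2$, so the density takes every larger value. Adding zero components gives every $M\ge g$. $\square$

Since $|q|^2\le\rho$, Theorem 3 contains the known amplitude bound $|q|\le\eta/2$ for finite-gap solutions \cite{BT,Wright}. It shows in addition that the deficit $\eta^2/4-|q|^2$ is the total density of a $g$-component repulsive solution.

We can now verify Eq.~(\ref{SYtwin}). Take $q=2\sech x$, $h=0$, $k_\pm=\pm\sqrt3$ and $k_0=0$. Let $u_\pm,u_0$ be the functions in Eq.~(\ref{SYtwin}), and let
\[
y_\pm=e^{\pm i\sqrt3x}\sech x\,\big(\sqrt6\tanh x\mp\sqrt2\,i\big),\qquad y_0=\sqrt3\,(1-2\sech^2x).
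\]
Substitution shows that Eq.~(\ref{red}) holds and that $\sum_l|u_l|^2=16-4\sech^2x$. This breather has $n=2$ and $\cN=8$, so the twin is optimal by Theorem 2(d).

For rogue waves, start from the unit plane wave, which has $p=k-2i$. A Darboux transformation at a non-real point $E_*$ is given by $T(k)=k-E_*+(E_*-\bar E_*)\Pi$, where $\Pi$ is an orthogonal projection. It maps $\mathcal L$ to the polynomial solution $T(k)\mathcal L\,T(\bar k)^\dagger$, and for ${\rm Im}\,E_*>0$ it multiplies $p$ by $(k-E_*)^2$. A rogue wave of order $n$ results from $n$ such steps at $E_*=2i$ \cite{GLL}. So its polynomial $p$ divides $(k-2i)^{2n+1}$, which gives $g\le2n$ and $\eta=2(g+1)$. The fundamental rogue wave of order $n$ reaches $|q|=2n+1$ \cite{Height}. The bound $|q|\le\eta/2$ then forces $g=2n$. Table I collects these values.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
One-component attractive solution & Least number of repulsive components & Least density\\
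\hline
bright soliton, $q(x,0)=\sech x$ & $1$ & $1$\\
breather, $q(x,0)=2\sech x$ & $3$ & $16$\\
$n$-soliton with atom number $\cN$ & $2n-1$ & $\cN^2/4$\\
Peregrine rogue wave & $2$ & $9$\\
fundamental rogue wave of order $n$ & $2n$ & $(2n+1)^2$\\
finite-gap solution of genus $g$ & $g$ & $\eta^2/4$\\
any solution that is not finite-gap & no twin & no twin\\
\hline
\end{tabular}
\caption{The correspondence between attractive solutions and their repulsive twins. The rogue waves have unit background. Whenever a twin exists, one twin attains both minima.}
\end{table}

\section{Conclusion and discussion}

We have determined all regular attractive and repulsive solutions that induce the same quantum well, whether or not it depends on time. They are the orbits of the top (\ref{topx}), (\ref{topt}). The correspondence of Ref.~\cite{Zhao} thus extends from static wells to every bright multi-soliton, including breathers and collisions, and to no other attractive solution with finite atom number. For one attractive component, it extends exactly to the finite-gap solutions, and both the number of repulsive components and their density have sharp thresholds.

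In principle, the beating of an attractive breather can therefore be read from the total density of a purely repulsive mixture, prepared for example as in Eq.~(\ref{SYtwin}). The results require equal interaction strengths, and we make no claim about stability. The twins of a one-component $n$-soliton contain at least $n$ background wave numbers, and such counterflows can be modulationally unstable. For $N\ge2$, Eq.~(\ref{X}) decides exactly which twins of a multi-soliton exist, but in general we have only bounds for the least density and the least number of components.

\appendix
\section{Proof of Lemma 1}

(a) The adjoint equation with respect to ${\rm Re}\int g^\dagger f\,dx$ has the same form. It is solvable in both time directions in the Schwartz class. This is because the free propagator and multiplication by regular functions are bounded on each space $\{g:x^i\partial_x^jg\in L^2,\ i+j\le s\}$. The pairing of $f$ with any such solution is constant in time, so $f\equiv0$. The difference of two regular solutions of Eq.~(\ref{nls}) satisfies an equation of this form.

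(b) We first show that a solution of Eq.~(\ref{lin}) that vanishes on an open rectangle $I_1\times I_2$ vanishes on $\mathbb R\times I_2$. This is a standard Carleman argument (see, e.g., Ref.~\cite{Isakov}). Assume $0\in I_1$. By symmetry it suffices to treat a point $(x_0,t_0)$ with $x_0>0$ and $t_0\in I_2$, and we may set $f=0$ for $x\le0$.

On a compact subinterval of $I_2$ around $t_0$, choose a smooth $\gamma(t)$ with $\gamma(t_0)=x_0+3$ and $\gamma\le0$ near the endpoints. Put $z=\gamma(t)-x$ and $\theta=\alpha z^2/2$. Let $\chi(z)$ be smooth, equal to $0$ for $z\le1$ and to $1$ for $z\ge2$. Then $\chi f$ has compact support. We have $e^\theta\cH_0e^{-\theta}=\mathcal S+\mathcal A$, where $\mathcal S=\cH_0+\frac12\theta_x^2$ is symmetric and $\mathcal A=-\theta_x\partial_x-\frac12\theta_{xx}-i\theta_t$ is antisymmetric. Their commutator is
\[
[\mathcal S,\mathcal A]=\alpha(-i\partial_x-\gamma')^2+\alpha z\gamma''+\alpha^3z^2 .
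\]
For large $\alpha$ it is at least $\alpha^3/2$ on functions supported in $z\ge1$. Hence, in the space-time $L^2$ norm,
\[
\tfrac12\alpha^3\|e^\theta\chi f\|^2\le\|e^\theta\cH_0(\chi f)\|^2\le2\|V\|_\infty^2\|e^\theta\chi f\|^2+{\rm const}\cdot e^{4\alpha}.
\]
Letting $\alpha\to\infty$ gives $f=0$ where $z>2$, and in particular at $(x_0,t_0)$.

Now suppose that the Wronskian of the solutions $f_1,\dots,f_r$ vanishes identically. Let $j$ be the least index for which the Wronskian of $f_1,\dots,f_j$ vanishes on some open set. That set contains a rectangle on which the Wronskian of $f_1,\dots,f_{j-1}$ has no zero. There $f_j=\sum_{i<j}c_i(t)f_i$ with smooth $c_i$. Applying $\cH$ gives $\sum_ic_i'f_i=0$, so the $c_i$ are constant. A nontrivial constant combination of the solutions thus vanishes on a rectangle, hence on a strip, and by (a) everywhere. This contradicts their independence. $\square$

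\begin{thebibliography}{99}
\bibitem{KF} P. G. Kevrekidis and D. J. Frantzeskakis, Rev. Phys. \textbf{1}, 140 (2016).
\bibitem{Manakov} S. V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{Park} Q.-H. Park and H. J. Shin, Phys. Rev. E \textbf{61}, 3093 (2000).
\bibitem{Yan} D. Yan \emph{et al.}, J. Phys. B \textbf{45}, 115301 (2012).
\bibitem{Zhao} L.-C. Zhao, \emph{Beating effects of vector solitons in Bose-Einstein condensate}, arXiv:1802.01671.
\bibitem{ZYY} L.-C. Zhao, Z.-Y. Yang, and W.-L. Yang, \emph{Solitons in nonlinear systems and eigen-states in quantum wells}, arXiv:1810.04277.
\bibitem{Qin} Y.-H. Qin, L.-C. Zhao, Z.-Q. Yang, and L. Ling, Phys. Rev. E \textbf{104}, 014201 (2021).
\bibitem{GLW} Y. Guo, Y. Luo, and J. Wei, \emph{Complete classification and nondegeneracy of $N$-component cubic nonlinear Schr\"odinger system in $\mathbb R$}, arXiv:2606.16544.
\bibitem{NW} Y. Nogami and C. S. Warke, Phys. Lett. A \textbf{59}, 251 (1976).
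\bibitem{DMKM} B. A. Dubrovin, T. M. Malanyuk, I. M. Krichever, and V. G. Makhankov, Sov. J. Part. Nucl. \textbf{19}, 252 (1988).
\bibitem{Baronio} F. Baronio \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 034101 (2014).
\bibitem{RR} A. Romero-Ros \emph{et al.}, Phys. Rev. Lett. \textbf{132}, 033402 (2024).
\bibitem{SY} J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. \textbf{55}, 284 (1974).
\bibitem{RvM} T. Ratiu and P. van Moerbeke, Ann. Inst. Fourier \textbf{32}, 211 (1982).
\bibitem{Dickey} L. A. Dickey, \emph{Soliton Equations and Hamiltonian Systems}, 2nd ed. (World Scientific, Singapore, 2003).
\bibitem{KSS} B. Konopelchenko, J. Sidorenko, and W. Strampp, Phys. Lett. A \textbf{157}, 17 (1991).
\bibitem{Krichever} I. M. Krichever, Funct. Anal. Appl. \textbf{29}, 75 (1995).
\bibitem{ADM} T. Aktosun, F. Demontis, and C. van der Mee, Inverse Problems \textbf{23}, 2171 (2007).
\bibitem{Clark} D. N. Clark, J. Anal. Math. \textbf{25}, 169 (1972).
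\bibitem{Cao} C. Cao, Sci. China Ser. A \textbf{33}, 528 (1990).
\bibitem{BT} M. Bertola and A. Tovbis, Commun. Math. Phys. \textbf{354}, 525 (2017); arXiv:1601.00875.
\bibitem{Wright} O. C. Wright, Nonlinearity \textbf{32}, 1929 (2019).
\bibitem{GLL} B. Guo, L. Ling, and Q. P. Liu, Phys. Rev. E \textbf{85}, 026607 (2012).
\bibitem{Height} L. Wang, C. Yang, J. Wang, and J. He, Phys. Lett. A \textbf{381}, 1714 (2017).
\bibitem{Isakov} V. Isakov, J. Differential Equations \textbf{105}, 217 (1993).
\end{thebibliography}

\end{document}
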